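\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rk}{rk}
\newcommand{\DT}{\mathcal D_T}
\newcommand{\YY}{\mathscr Y}
\newcommand{\FF}{\mathscr F}

\begin{document}
\title[Limiting densities and topological minors]{Limiting densities up to $3/2$ of graph classes\\ closed under topological minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extremal function; limiting density; numerical monoids; order type; topological minors.}

\begin{abstract}
Let $\DT$ be the set of limiting densities of the classes of graphs closed under topological minors. Kapadia and Norin, who proved that minor-closed classes have rational limiting densities, asked for an explicit description of $\DT\cap[0,3/2]$. We solve this problem.

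More precisely, we show that every element of this set is rational, and that a fraction $a/b$ strictly between $1$ and $3/2$ belongs to it if and only if $a$ lies in a submonoid of $(\mathbf N,+)$ built from $a$ and $b$ in $\lfloor b/2\rfloor$ greedy steps. We deduce that $\DT\cap[0,3/2)$ is well-ordered of type $\omega^{\omega^\omega+1}$. The corresponding set for minors has type $\omega\cdot2$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Mader \cite{Ma}, excluding a fixed graph as a minor or as a topological minor forces the number of edges to be at most linear in the number of vertices. A basic question is which constants of proportionality can occur.

Let $\FF$ be a class containing graphs of every order, and let $\ex_\FF(n)$ be the largest number of edges of an $n$-vertex graph in $\FF$. The \emph{limiting density} of $\FF$ is
$$
d(\FF):=\limsup_{n\to\infty}\ \ex_\FF(n)/n .
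$$
We write $\mathcal D$ for the set of finite limiting densities of minor-closed classes, and $\DT\supseteq\mathcal D$ for the same set for classes closed under topological minors.

The set $\mathcal D$ was introduced by Eppstein \cite{Ep}, who proved that it is closed and well-ordered and determined it up to $3/2$. Its elements in $[0,1)$ are the numbers $1-1/k$, and its elements in $[1,3/2)$ are the fractions $a/b$ with $3b-2a\in\{1,2,3\}$. McDiarmid and Przykucki \cite{MP} continued the list up to $2$, and Kapadia and Norin \cite{KN} proved that $\mathcal D\subseteq\mathbf Q$. More recently, Kominatos, Mahmoud, and Thilikos \cite{KMT} described the minor-closed classes having any given limiting density below $3/2$.

Less is known about $\DT$. Kapadia and Norin suggested that $\DT\cap[0,3/2]$ consists of rational numbers, and they posed the problem of describing this set explicitly \cite[Problem 7.3]{KN}. The present paper gives such a description.

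Let $a$ and $b$ be positive integers with $1<a/b<3/2$. Start from the list whose only entry is $3b-2a$. For $t=1,2,\ldots,\lfloor b/2\rfloor$, in this order, append $t$ to the list if $t+a-b$ is a sum of entries already in it, with repetitions allowed. We denote by $S(a,b)$ the additive monoid generated by the final list. Our first result is:

\begin{theorem}\label{th:main}
The set $\DT\cap[0,3/2]$ consists of the numbers $1-1/k$ with $k\in\mathbf N^+$, the numbers $1$ and $3/2$, and the fractions $a/b\in(1,3/2)$ for which $a\in S(a,b)$.
\end{theorem}

The condition depends only on the ratio $a/b$, and it can be tested in time polynomial in $b$. The proof also shows that each of these densities is realized by the class of graphs whose components are topological minors of one fixed graph.

Although the criterion is short, the set it defines is far more intricate than $\mathcal D\cap[0,3/2)$, which has order type $\omega\cdot 2$. Indeed, we have:

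\begin{theorem}\label{th:order}
The set $\DT\cap[0,3/2]$ is closed and well-ordered, and a fraction $a/b\in(1,3/2)$ is one of its accumulation points if and only if $a-b\in S(a,b)$. The order type of $\DT\cap[0,4/3)$ is $\omega^{\omega^\omega}$, and that of $\DT\cap[0,3/2)$ is $\omega^{\omega^\omega+1}$.
\end{theorem}

In \S\,\ref{sec:monoids} we extend the definition of $S(a,b)$ to a real parameter and study how the resulting monoids vary with it. No densities are involved there. In \S\,\ref{sec:graphs} we connect these monoids with graphs and prove both theorems.

The passage from classes to single graphs by means of separators and sunflowers (Proposition \ref{prop:approx}) follows the method of \cite{Ep}. The appearance of a large ordinal from a simple numerical rule is reminiscent of the fusible numbers of \cite{ENX}. That the set is well-ordered is in line with the well-quasi-ordering results of Liu and Thomas \cite{LT}, but we make no use of them.

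\subsection{Generalities}
We write $\mathbf N$ for the non-negative and $\mathbf N^+$ for the positive integers, and $\langle E\rangle$ for the additive monoid generated by a set $E$.

Graphs are finite, simple, and non-null. A graph $G$ has $v(G)$ vertices, $e(G)$ edges, and \emph{density} $d(G):=e(G)/v(G)$. A graph $H$ is a \emph{topological minor} of $G$ if some subgraph of $G$ is a subdivision of $H$. The vertices of this subgraph that correspond to those of $H$ are its \emph{branch vertices}.

If $E\subseteq\mathbf R$ is well-ordered by $<$ or by $>$, the Cantor--Bendixson \emph{rank} $\rk(x)$ of a point $x\in E$ is the least ordinal that exceeds the ranks of all other points of $E$ in some neighborhood of $x$. Thus the points of rank $0$ are the isolated ones. A non-empty compact well-ordered subset of $\mathbf R$ is homeomorphic to an ordinal through its order isomorphism, and the least ordinal of rank $\beta>0$ is $\omega^\beta$.

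\section{Greedy monoids}\label{sec:monoids}

Throughout this section, $y$ and $z$ are positive real numbers. We need to record how each generator of our monoids is produced, and we do so by means of trees.

\begin{definition}
A \emph{scheme} is a finite rooted tree $T$, taken up to isomorphism, in which each vertex $u$ carries a label $k_u\in\mathbf N$. We write $T_u$ for the scheme formed by $u$ and its descendants, and we set
$$
\varphi_T(X):=\sum_{u\in V(T)}(k_uX-1)\in\mathbf Z[X].
$$
We call $T$ \emph{$y$-admissible} if $0<\varphi_{T_u}(y)\le 1+y/2$ for every vertex $u$, and $\varphi_{T_{u'}}(y)<\varphi_{T_u}(y)$ whenever $u'$ is a child of $u$. We put
$$
A_y:=\{\varphi_T(y):T\text{ is $y$-admissible}\},\qquad M_y:=\langle\{y\}\cup A_y\rangle,\qquad \YY:=\{y>0:3+y\in M_y\}.
$$
\end{definition}

Removing the root of a scheme, we see that
\begin{equation}\label{eq:rule}
t\in A_y\iff 0<t\le 1+y/2\ \text{ and }\ t+1\in\bigl\langle\{y\}\cup(A_y\cap(0,t))\bigr\rangle .
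\end{equation}

\begin{example}\label{exa:rational}
Let $a,b\in\mathbf N^+$ with $1<a/b<3/2$, and put $q:=a-b$ and $y:=(3b-2a)/q$. Then $q(2+y)=b$ and $q(3+y)=a$. All elements of $qA_y$ are integers, and by \eqref{eq:rule} they are exactly those appended by the procedure of \S\,\ref{sec:intro}. Hence $qM_y=S(a,b)$. In particular, $y\in\YY$ if and only if $a\in S(a,b)$, and $1\in M_y$ if and only if $a-b\in S(a,b)$.
\end{example}

For $s\ge0$, let $F_y(s)$ be the additive monoid of polynomials generated by $X$ and by all $\varphi_T$ such that $T$ is $y$-admissible and $\varphi_T(y)\le s$. Every non-zero member of $F_y(s)$ has positive slope and non-positive constant term. We set
$$
M_y(s):=\{f(y):f\in F_y(s)\}=\bigl\langle\{y\}\cup(A_y\cap(0,s])\bigr\rangle .
$$
We begin with two lemmas in which $y$ is fixed.

\begin{lemma}\label{lem:basic}
If $1\in M_y$ or $2\in M_y$, then $y\in\YY$. Moreover, $\YY\subseteq(0,4]$.
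\end{lemma}
\begin{proof}
In either case $2\in M_y$, and it suffices to show that $3\in M_y$. If $2$ is an integer multiple of $y$, then $1\in A_y$ by \eqref{eq:rule}. Otherwise $2-t\in M_y$ for some $t\in A_y$, and $3=(2-t)+(t+1)\in M_y$.

If $y>4$, no one-vertex scheme is $y$-admissible. Then $A_y$ is empty, and $3+y\notin\langle y\rangle=M_y$.
\end{proof}

\begin{lemma}\label{lem:finite}
For every $y$, there are only finitely many $y$-admissible schemes.
\end{lemma}
\begin{proof}
Let $\theta$ be the supremum of the $s\in[0,1+y/2]$ for which $A_y\cap(0,s)$ is finite.

Suppose that $A_y\cap(0,\theta)$ is infinite. Then it is an increasing sequence $(t_n)$ with limit $\theta$. By \eqref{eq:rule},
$$
t_n+1=k_ny+t_{n,1}+\cdots+t_{n,j_n},\qquad t_n>t_{n,1}\ge\cdots\ge t_{n,j_n},\qquad t_{n,i}\in A_y,
$$
where $k_n$ and $j_n$ are bounded. Passing to a subsequence, we may assume that $k_n$ and $j_n$ are constant and that each $t_{n,i}$ is non-decreasing in $n$. We have $j_n\ge1$ because the $t_n$ are distinct. Then $t_n-t_{n,1}$ is positive and non-decreasing, so all the $t_{n,i}$ stay below some number smaller than $\theta$. They therefore take finitely many values, and so does $t_n$, a contradiction.

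Thus $A_y\cap(0,\theta]$ is finite. So $M_y(\theta)$ is finitely generated, and it misses $(1+\theta,1+\theta+\varepsilon)$ for some $\varepsilon>0$. Suppose some $y$-admissible scheme has its value at $y$ in $(\theta,\theta+\varepsilon)$, and take such a scheme $T$ with the fewest vertices. The children of its root have values at most $\theta$, whence $\varphi_T(y)+1\in M_y(\theta)$, which is impossible. It follows that $\theta=1+y/2$ and that $A_y$ is finite.

Finally, for each $t\in A_y$ there are finitely many ways of writing $t+1$ as in \eqref{eq:rule}. By induction on $t$, only finitely many $y$-admissible schemes have value $t$.
\end{proof}

In particular, only finitely many $f\in F_y(s)$ have $f(y)$ below a given bound. If $1\in M_y$, we let $\tau(y)$ be the least $s\ge0$ with $1\in M_y(s)$, so that $\tau(y)\in A_y\cup\{0\}$ and $\tau(y)\le1$. Otherwise we put $\tau(y):=\infty$. The next two lemmas show that $\tau(y)$ is the level above which a small increase of $y$ creates new generators.

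\begin{lemma}\label{lem:perturb}
Fix $y$. For all $z$ sufficiently close to $y$, the following statements are true:
\begin{enumerate}[label={\rm(\roman*)}]
\item Every $y$-admissible scheme $T$ with $\varphi_T(y)\le1$ is $z$-admissible.
\item If $T$ is $z$-admissible but not $y$-admissible, then $z>y$ and $\varphi_T(z)>\tau(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) There are finitely many such schemes, and for them all the required inequalities are strict.

(ii) Passing to a subscheme $T_u$ does not increase the value at $z$. So we may assume that the subschemes at the children of the root are $y$-admissible. Let $\varphi_1,\ldots,\varphi_j$ be their polynomials, with $\varphi_1(y)$ largest, and put $\varphi_1:=0$ if $j=0$. Then $\varphi_T=kX-1+\varphi_1+\cdots+\varphi_j$ for some $k\in\mathbf N$.

For $z$ in a small neighborhood of $y$, the values at $z$ of the $y$-admissible schemes are bounded below by a positive constant. Since $\varphi_T(z)\le 1+z/2$, the numbers $k$ and $j$ are bounded. Hence only finitely many $T$ occur as $z$ ranges over this neighborhood. After shrinking it, continuity gives $\varphi_1(y)\le\varphi_T(y)\le1+y/2$ for every $T$ that still occurs.

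As $T$ is not $y$-admissible, we must have $\varphi_T(y)=\varphi_1(y)$. The polynomial $\varphi_T-\varphi_1$ has non-negative slope, vanishes at $y$, and is positive at $z$. Thus $z>y$. Moreover,
$$
1=ky+\varphi_2(y)+\cdots+\varphi_j(y)\in M_y(\varphi_1(y)),
$$
so that $\tau(y)\le\varphi_T(y)<\varphi_T(z)$.
\end{proof}

\begin{lemma}\label{lem:progression}
Let $s\in A_y\cup\{0\}$ satisfy $s\le1$ and $1\in M_y(s)$. Then there are polynomials $\varphi$ and $\psi$ of degree at most one, with $\varphi(y)=s$, $\psi(y)=0$, and $\psi$ of positive slope, such that for all $z>y$ sufficiently close to $y$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $f(z)\in M_z(\varphi(z))$ for every $f\in F_y(s)$.
\item $\varphi(z)+n\psi(z)\in A_z$ for every $n\in\mathbf N^+$ such that $\varphi(z)+n\psi(z)\le1+z/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\psi$ with $1+\psi\in F_y(s)$ and $\psi(y)=0$. If $s=0$, take $\varphi:=0$. Otherwise, let $\varphi$ have the largest slope among the polynomials of $y$-admissible schemes of value $s$. For $z>y$ close to $y$, every generator $\varphi_T$ of $F_y(s)$ then satisfies $\varphi_T(z)\le\varphi(z)$, and $\varphi_T(z)\in A_z$ by Lemma \ref{lem:perturb}(i). This proves (i).

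The numbers $t_n:=\varphi(z)+n\psi(z)$ are strictly increasing, $t_0\in A_z\cup\{0\}$, and $t_n+1=t_{n-1}+(1+\psi(z))$. So (ii) follows from (i) and \eqref{eq:rule} by induction on $n$.
\end{proof}

\begin{proposition}\label{prop:closed}
A number $y>0$ is an accumulation point of $\YY$ if and only if $1\in M_y$. The set $\YY$ is closed in $(0,\infty)$ and has no strictly increasing infinite sequence.
\end{proposition}
\begin{proof}
Let $z\in\YY$ be close to $y$, and assume that $z<y$ or $1\notin M_y$. By Lemma \ref{lem:perturb}(ii), all $z$-admissible schemes are $y$-admissible. Hence $3+z=f(z)$, where $f$ is a sum of boundedly many generators of $F_y(1+y/2)$. There are finitely many such $f$, and none of them equals $X+3$, because $f(0)\le0$. So there are finitely many such $z$. Therefore $\YY$ never accumulates at $y$ from below, and it does not accumulate at $y$ at all if $1\notin M_y$.

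Conversely, let $1\in M_y$ and apply Lemma \ref{lem:progression} with $s=\tau(y)$. Since $s<1+y/3$, the equation $\varphi(z)+n\psi(z)=1+z/3$ has a solution $z_n>y$ for all large $n$, and $z_n\to y$. Then $1+z_n/3\in A_{z_n}$ for large $n$, and so $z_n\in\YY$.

The remaining assertions now follow from Lemma \ref{lem:basic}.
\end{proof}

We turn to the ranks of the points of $\YY$, starting with a lower bound.

\begin{lemma}\label{lem:lower}
Let $s\in A_y\cup\{0\}$ with $1\in M_y(s)$. Let $m\in\mathbf N$, and suppose that $s<p_1<\cdots<p_m$ and $j_1,\ldots,j_m\in\mathbf N^+$ satisfy $1-j_ip_i\in M_y(s)$ for all $i$. Then $y\in\YY$ and
$$
\rk(y)\ge\omega^{j_m-1}+\cdots+\omega^{j_2-1}+\omega^{j_1-1}.
$$
\end{lemma}
\begin{proof}
We have $y\in\YY$ by Lemma \ref{lem:basic}. We use transfinite induction on the displayed sum, the case $m=0$ being trivial. Let $m\ge1$, so that $s<p_1\le1$, and put $\gamma:=\omega^{j_m-1}+\cdots+\omega^{j_2-1}$.

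Take $\varphi$ and $\psi$ from Lemma \ref{lem:progression}, and choose $f_i\in F_y(s)$ with $f_i(y)=1-j_ip_i$. For large $n$, let $z=z_n$ be the solution of
$$
j_1\bigl(\varphi(z)+n\psi(z)\bigr)+f_1(z)=1 .
$$
The left side is smaller than $1$ at $y$, and its slope tends to infinity with $n$. Thus $z_n>y$ and $z_n\to y$. Put
$$
s':=\varphi(z)+n\psi(z),\qquad p_i':=(1-f_i(z))/j_i\quad(2\le i\le m).
$$
Then $s'\le1$, and as $n\to\infty$ we have $s'\to p_1$ and $p_i'\to p_i$. For large $n$, Lemma \ref{lem:progression} gives $s'\in A_z$, $1\in M_z(s')$, and $1-j_ip_i'\in M_z(s')$.

If $j_1=1$, the induction hypothesis yields $\rk(z_n)\ge\gamma$ for all large $n$, whence $\rk(y)\ge\gamma+1$.

If $j_1\ge2$, fix $L\in\mathbf N^+$ and put $q_\ell:=s'+\ell\psi(z)/(j_1-1)$ for $1\le\ell\le L$. For large $n$ we have $s'<q_1<\cdots<q_L<p_2'<\cdots<p_m'$, and
$$
1-(j_1-1)q_\ell=f_1(z)+\varphi(z)+(n-\ell)\psi(z)\in M_z(s').
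$$
So the induction hypothesis yields $\rk(z_n)\ge\gamma+\omega^{j_1-2}\cdot L$ for all large $n$. As $L$ is arbitrary, $\rk(y)\ge\gamma+\omega^{j_1-1}$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $0<\tau(y)<\infty$, then $\rk(y)<\omega^\omega$.
\end{lemma}
\begin{proof}
For a polynomial $f$ and $j\in\mathbf N^+$, call $(1-f(z))/j$ the \emph{position} of the pair $(f,j)$ at $z$, and call $j$ its \emph{order}. A \emph{mark} of $y$ is a pair $(f,j)$ with $f\in F_y(\tau(y))$ whose position at $y$ exceeds $\tau(y)$. There are finitely many marks, because $\tau(y)>0$. A mark of $y$ is \emph{exposed} if no mark of $y$ of larger order has a strictly smaller position at $y$. Let $n_j(y)$ be the number of exposed marks of order $j$, and set
$$
o(y):=\cdots+\omega^2\cdot n_3(y)+\omega\cdot n_2(y)+n_1(y)<\omega^\omega .
$$
We claim that $\tau(z)>\tau(y)$ and $o(z)<o(y)$ whenever $z>y$ is close enough to $y$ and $\tau(z)<\infty$. By Proposition \ref{prop:closed}, the other points of $\YY\smallsetminus\{y\}$ near $y$ are isolated. So the claim gives $\rk(y)\le o(y)+1$ by transfinite induction, and this proves the lemma.

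Write $\tau:=\tau(y)$. We take $z$ so close to $y$ that all strict inequalities between positions of marks of $y$ persist at $z$. By Lemma \ref{lem:perturb}(ii), a $z$-admissible scheme of value at most $\tau$ at $z$ has its polynomial in $F_y(\tau)$. Hence every $g\in F_z(\tau(z))$ can be written as
\begin{equation}\label{eq:split}
g=f+g_1+\cdots+g_i,\quad\text{with } i\ge0,\ f\in F_y(\tau),\text{ and }\tau<g_r(z)\le\tau(z)\text{ for all }r.
\end{equation}
Note also that, for $f\in F_y(\tau)$, the position of $(f,j)$ at $y$ is at least its position at $z$.

Call a mark of $y$ \emph{lost} if its position at $z$ is at most $\tau(z)$. Apply \eqref{eq:split} to some $g$ with $g(z)=1$. Since $z\ne y$ is close to $y$, no member of $F_y(\tau)$ takes the value $1$ at $z$, so $i\ge1$. The position of $(f,i)$ at $z$ is the mean of the $g_r(z)$. Therefore $(f,i)$ is a lost mark of $y$.

As there are finitely many marks, it follows that $\tau(z)\ge\tau+\varepsilon$ for some $\varepsilon>0$ independent of $z$. By Lemma \ref{lem:perturb}(i), we may thus assume that $F_y(\tau)\subseteq F_z(\tau(z))$. Then every mark of $y$ that is not lost is a mark of $z$.

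Let $J$ be the largest order of a lost mark. A lost mark of order $J$ is exposed at $y$, since a mark of larger order and smaller position would be lost too. So it remains to show that every exposed mark $(g,j)$ of $z$ with $j\ge J$ is an exposed mark of $y$. Indeed, this gives $n_j(z)\le n_j(y)$ for $j>J$ and $n_J(z)<n_J(y)$, and hence $o(z)<o(y)$.

Let $p>\tau(z)$ be the position of $(g,j)$ at $z$, and split $g$ as in \eqref{eq:split}. The position of $(f,i+j)$ at $z$ is
$$
\frac{jp+g_1(z)+\cdots+g_i(z)}{i+j}>\tau,
$$
so $(f,i+j)$ is a mark of $y$. If $i\ge1$, this mark has order greater than $J$ and is not lost, while its position at $z$ is smaller than $p$. This contradicts the assumption that $(g,j)$ is exposed. Hence $i=0$, and $(g,j)$ is a mark of $y$. A mark of $y$ of larger order and smaller position would not be lost either, and would give the same contradiction. So $(g,j)$ is exposed at $y$.
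\end{proof}

\begin{theorem}\label{th:ranks}
For every $k\in\mathbf N^+$, the number $1/k$ lies in $\YY$ and has rank $\omega^\omega$. Every other point of $\YY$ has smaller rank.
\end{theorem}
\begin{proof}
We have $\tau(y)=0$ if and only if $1/y\in\mathbf N^+$. So Proposition \ref{prop:closed} and Lemma \ref{lem:upper} give the second assertion, and with it $\rk(1/k)\le\omega^\omega$. For every $j\in\mathbf N^+$, Lemma \ref{lem:lower} applies to $y=1/k$ with $s=0$, $m=1$, $p_1=1/j$, and $j_1=j$. It gives $\rk(1/k)\ge\omega^{j-1}$.
\end{proof}

\section{A focus on balanced graphs}\label{sec:graphs}

A connected graph is \emph{balanced} if none of its topological minors has larger density, and \emph{strictly balanced} if all its proper topological minors have smaller density. In any graph, a minimal topological minor of largest density is strictly balanced.

Let $\mathcal B$ be the set of densities of balanced graphs. If $G$ is balanced, the graphs whose components are topological minors of $G$ form a class that is closed under topological minors and has limiting density $d(G)$. Hence $\mathcal B\subseteq\DT$.

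For a connected graph $G$ and $y>0$, we set $c(G):=e(G)-v(G)+1$ and $\eta(G):=3v(G)-2e(G)-3$, and we define the \emph{weight} of $G$ by
$$
w(G):=(2+y)\,c(G)-v(G)=c(G)\,y-1-\eta(G).
$$
The weight is additive when two disjoint graphs are joined by a bridge, and $\eta$ is additive when they are glued at a vertex. Moreover,
\begin{equation}\label{eq:weight}
w(G)-(2+y)=(2+y)\,v(G)\left(d(G)-\frac{3+y}{2+y}\right).
\end{equation}
Our first aim is to identify $\mathcal B\cap(1,3/2)$ with $\YY$. One direction is a construction.

\begin{proposition}\label{prop:suff}
If $y\in\YY$, then $(3+y)/(2+y)\in\mathcal B$.
\end{proposition}
\begin{proof}
Write $3+y$ as $ky$ plus a sum of elements of $A_y$. Choose a $y$-admissible scheme for each of these summands, and join their roots to a new root with label $k$. Call the resulting scheme $T$, and put $t_u:=\varphi_{T_u}(y)$. The numbers $t_u$ are positive and decrease from parent to child. The root has $t_u=2+y$, and every other vertex has $t_u\le1+y/2$.

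Form a graph $G$ by attaching to each vertex $u$ of $T$ exactly $k_u$ triangles, each with two new vertices. Then $w(G)=2+y$. By \eqref{eq:weight}, it suffices to prove that $w(H)\le2+y$ for every connected topological minor $H$ of $G$. We may assume that $H$ has a cycle.

A subdivision $G'\subseteq G$ of $H$ meets $T$ in a subtree $T'$. It contains exactly $c(H)$ of the triangles, and all their vertices are branch vertices because $H$ is simple. Therefore $w(H)$ is at most the sum of $k_uy-1$ over the branch vertices $u$ in $T'$.

For $u\in V(T')$, let $s_u$ be the part of this sum that comes from $T_u$. By induction from the leaves, $s_u\le t_u$ if $u$ is a branch vertex or has at most one child in $T'$. Vertices that are not branch vertices have degree $2$ in $G'$, so the only possible exception is the top vertex of $T'$, and only when it has exactly two children $u',u''$ and is not a branch vertex. In that case the whole sum is at most $t_{u'}+t_{u''}\le2+y$.
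\end{proof}

The other direction rests on a restriction on the blocks of a strictly balanced graph. We will use two classical facts about a $2$-connected graph with no subdivision of $K_4$. It has a vertex of degree $2$ \cite{Di}, and for each of its edges $st$ it is a series--parallel network with terminals $s$ and $t$ \cite{Du}.

\begin{lemma}\label{lem:block}
Let $G$ be strictly balanced with $d(G)<3/2$. Then $\eta(B)\le0$ for every $2$-connected block $B$ of $G$.
\end{lemma}
\begin{proof}
Put $f(H):=e(H)-d(G)v(H)$. Then $f(G)=0$, and $f(H)<0$ for every proper topological minor $H$ of $G$. For $u\in V(B)$, let $G_u$ be the component of $G-E(B)$ containing $u$.

\smallskip
\textsc{Step 1: Links.} A \emph{link} is a set $U\subseteq V(B)$ left by exactly two edges of $B$. Its \emph{ends} are the endpoints of these edges in $U$. As $B$ is $2$-connected, $B[U]$ is connected, and the ends coincide only if $|U|=1$. The complement $\overline U:=V(B)\smallsetminus U$ is also a link. Set
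$$
g(U):=1+e(B[U])+\sum_{u\in U}f(G_u),
$$
so that $g(U)+g(\overline U)=f(G)=0$.

Call $U$ \emph{removable} if the ends of $\overline U$ are distinct and non-adjacent. In this case, replace $U$ and the graphs $G_u$ with $u\in U$ by a single edge between those ends. The result is a proper topological minor $H$ with $f(H)=g(\overline U)$. Hence $g(U)>0$.

Suppose that a cycle of $B$ meets $m\ge2$ pairwise disjoint removable links $U_1,\ldots,U_m$ with at least three vertices in total. It passes through each of them exactly once. Keep only the cycle, the graphs $B[U_i]$, and the graphs $G_u$ with $u\in\bigcup_i U_i$, and suppress the vertices of the cycle outside the links. No parallel edges arise, since this would require $m=2$ and $|U_1|=|U_2|=1$. We obtain a topological minor $H$ with $f(H)=\sum_i g(U_i)>0$, which is impossible.

Call a vertex $u$ \emph{free} if $\{u\}$ is a removable link. Since any two vertices of $B$ lie on a common cycle, we have shown:
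\begin{enumerate}[label={\rm(\alph*)}]
\item No cycle of $B$ contains three free vertices.
\item A removable link with at least two vertices meets every removable link.
\end{enumerate}

\smallskip
\textsc{Step 2: Terminals.} Since $d(K_4)=3/2$, the block $B$ has no subdivision of $K_4$. We choose an edge $st$ of $B$ as follows.

If some removable link has at least two vertices, take an inclusion-minimal such link $U_0$, and let $s$ and $t$ be its ends. They are adjacent, because $\overline{U_0}$ is not removable by (b). A link avoiding $s$ and $t$ induces a connected graph, so it is properly contained in $U_0$ or disjoint from $U_0$.

If there is no such link, take a vertex $u_0$ of degree $2$ in $B$. If $u_0$ is free, let $st$ be an edge of $B$ at $u_0$. Otherwise the two neighbors of $u_0$ in $B$ are adjacent, and we call them $s$ and $t$.

In all cases we have:
\begin{enumerate}[label={\rm(\alph*)},start=3]
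\item Every removable link avoiding $s$ and $t$ is a singleton.
\end{enumerate}

Decompose $B$ as a series--parallel network with terminals $s$ and $t$. In this decomposition, a \emph{series network} is a series composition of at least two constituents, each an edge or a parallel network. A \emph{parallel network} is a parallel composition of at least two constituents, each an edge or a series network. The block $B$ itself is parallel. If the terminals of a parallel network are adjacent in $B$, then the edge between them is one of its constituents.

For a network $N$ in the decomposition, let $\pi(N)$ be the largest number of free internal vertices on a path in $N$ between its terminals. By (a),
\begin{equation}\label{eq:pi}
\pi(N_1)+\pi(N_2)\le2
\end{equation}
for any two distinct constituents $N_1,N_2$ of a parallel network.

Moreover, $B$ has a series constituent $N_0$ with $\pi(N_0)\le1$. If $U_0$ exists, take the constituent with internal vertex set $\overline{U_0}$, which has no free vertex by (b). If $u_0$ is free, any series constituent will do, by (a). In the remaining case, take the path $s\,u_0\,t$.

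\smallskip
\textsc{Step 3: Counting.} An edge has $\eta=1$. The function $\eta$ is additive under series composition, and $\eta-3$ is additive under parallel composition. We prove the following upper bounds on $\eta(N)$ by induction:
$$
\begin{array}{l|cc}
 & \text{terminals non-adjacent in }B & \text{terminals adjacent in }B\\ \hline
N\text{ parallel} & \pi(N) & \max(0,\pi(N)-1)\\
N\text{ series} & 1+\pi(N) & \max(2,1+\pi(N))
\end{array}
$$
They imply $\eta(N)\le\pi(N)$ for parallel networks and, by \eqref{eq:pi}, $\eta(N)\le3$ for series networks.

Let $N$ be parallel, with series constituents $N_1,\ldots,N_m$. If its terminals are non-adjacent, then $m\ge2$, and \eqref{eq:pi} gives
$$
\eta(N)\le\eta(N_1)+\eta(N_2)-3\le\pi(N_1)+\pi(N_2)-1\le\pi(N).
$$
If they are adjacent, then for every $i$ we have
\begin{equation}\label{eq:tight}
\eta(N)=1+\sum_{j=1}^m\bigl(\eta(N_j)-3\bigr)\le\eta(N_i)-2\le\max(0,\pi(N_i)-1).
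\end{equation}

Now let $N$ be a series network. Suppose $r$ of its constituents are edges, and let $P$ range over the others, so that $\eta(N)=r+\sum_P\eta(P)$. The bound is clear if $r\le1$, so let $r\ge2$. The vertices between two successive edge constituents form a link avoiding $s$ and $t$. If all these $r-1$ links are removable, then by (c) they are free vertices, and they lie on every path between the terminals. Thus $\pi(N)\ge r-1+\sum_P\pi(P)$, and so $\eta(N)\le1+\pi(N)$.

Otherwise, for one such link $U$, the two ends of $\overline U$ are adjacent. This forces them to be the terminals of $N$. Then $r=2$, and $U$ is the set of all internal vertices of $N$. There are three possibilities:
\begin{itemize}
\item If $|U|=1$, then $\eta(N)=2$.
\item If the ends of $U$ are adjacent, there is a single $P$, and its terminals are adjacent. So $\eta(N)\le2+\max(0,\pi(N)-1)$.
\item If the ends of $U$ are distinct and non-adjacent, then $\overline U$ is removable. By (b), $U$ has no free vertex. So $\eta(P)\le0$ for every $P$, and $\eta(N)\le2$.
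\end{itemize}
This completes the induction. Applying \eqref{eq:tight} to $B$ and its constituent $N_0$, we obtain $\eta(B)\le0$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $y>0$ and $(3+y)/(2+y)\in\mathcal B$, then $y\in\YY$.
\end{proposition}
\begin{proof}
Let $G$ be a strictly balanced graph of this density. By \eqref{eq:weight}, $w(G)=2+y$, and every proper connected topological minor of $G$ has smaller weight.

Call \emph{clusters} the components left when all bridges of $G$ are deleted. A cluster $C$ has $\eta(C)\le0$, by Lemma \ref{lem:block} and additivity over its blocks. It has $\eta(C)\ge-2$, because $d(C)<3/2$. If $\eta(C)\ne0$, then $C$ is not a single vertex, so $c(C)\ge1$.

The clusters and bridges form a tree. Each bridge splits $G$ into two parts whose weights add up to $2+y$. Orient it toward a part of weight at least $1+y/2$, and root the tree at a sink $R$. For a cluster $C$, let $G_C$ be the subgraph formed by $C$ and everything below it, and put $t_C:=w(G_C)$. Then
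\begin{equation}\label{eq:cluster}
t_C=c(C)\,y-1-\eta(C)+\sum_{C'}t_{C'},
\end{equation}
where $C'$ ranges over the children of $C$.

Let $C\ne R$. Deleting $G_C$ from $G$ lowers the weight, so $t_C>0$. If $C'$ is a child of $C$, we can replace $G_C$ by $G_{C'}$, suppressing a path through $C$. This also lowers the weight, so $t_{C'}<t_C$. Together with the choice of $R$, this gives $t_C\le1+y/2$ for every $C\ne R$.

We show by induction from the leaves that $t_C\in M_y$ for $C\ne R$. If $\eta(C)=0$, then by \eqref{eq:cluster} the number $t_C+1$ is a sum of copies of $y$ and of elements of $M_y$ smaller than $t_C$. So $t_C\in A_y$ by \eqref{eq:rule}. If $\eta(C)=-1$, then \eqref{eq:cluster} gives $t_C\in M_y$ directly. The case $\eta(C)=-2$ cannot occur, as it would give $t_C\ge1+y$.

At the root, \eqref{eq:cluster} reads
$$
3+y+\eta(R)=c(R)\,y+\sum_{C'}t_{C'}.
$$
If $\eta(R)=0$, this shows that $3+y\in M_y$. Otherwise $c(R)\ge1$, so $M_y$ contains $3+\eta(R)\in\{1,2\}$, and Lemma \ref{lem:basic} applies.
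\end{proof}

It remains to pass from classes to single graphs. The separator theorem of Alon, Seymour, and Thomas \cite{AST} states that the vertices of an $n$-vertex graph with no $K_h$ minor can be partitioned into sets $V_0,V_1,V_2$ with $|V_0|\le h^{3/2}\sqrt n$, with $|V_1|,|V_2|\le2n/3$, and with no edge between $V_1$ and $V_2$. It has the following standard consequence (cf. \cite{Fr}).

\begin{lemma}\label{lem:division}
Let $h\in\mathbf N^+$ and $0<\varepsilon\le1$. There is $r$ such that every $n$-vertex graph with no $K_h$ minor is a union of edge-disjoint connected subgraphs, each of order at most $r$, whose orders add up to at most $(1+\varepsilon)n$.
\end{lemma}
\begin{proof}
Put $K:=h^{3/2}$ and take $r\ge3(20K/\varepsilon)^2$. Connectedness is obtained by passing to components, so we ignore it, and the case $n<r/3$ is then trivial. For $n\ge r/3$, we prove by induction the stronger bound $(1+\varepsilon)n-20K\sqrt n$.

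If $n\le r$, take the graph itself. Otherwise, the separator theorem splits it into two edge-disjoint subgraphs of orders $n_1,n_2\in[n/3,n)$ with $n_1+n_2\le n+K\sqrt n$. The induction hypothesis gives a total order of at most
$$
(1+\varepsilon)(n+K\sqrt n)-40K\sqrt{n/3}\le(1+\varepsilon)n-20K\sqrt n,
$$
as required.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $\FF$ be closed under topological minors, and let $0<\alpha<d(\FF)<3/2$. Then there is a balanced graph $H$ with $\alpha<d(H)\le d(\FF)$.
\end{proposition}
\begin{proof}
As $d(\FF)<3/2$, the class omits some cubic graph, say of order $h$. A cubic minor is also a topological minor, so no member of $\FF$ has a $K_h$ minor. Choose $\varepsilon\in(0,1]$ with $\alpha(1+\varepsilon)<d(\FF)-\varepsilon$, and take $r$ from Lemma \ref{lem:division}.

For infinitely many $n$, some $n$-vertex graph in $\FF$ has at least $(d(\FF)-\varepsilon)n$ edges. Divide it into pieces as in Lemma \ref{lem:division}. The pieces of density at most $\alpha$ have at most $\alpha(1+\varepsilon)n$ edges in total. So the number of pieces of density greater than $\alpha$ tends to infinity with $n$. Each of them has a balanced topological minor of density greater than $\alpha$ and order at most $r$. Hence there is one balanced graph $H$ with $d(H)>\alpha$ such that members of $\FF$ have arbitrarily many pieces containing a subdivision of $H$.

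The pieces are edge-disjoint, so at most $r^2$ of them have an edge inside a given set of at most $r$ vertices. By the sunflower lemma \cite{ER}, every sufficiently large family of sets of size at most $r$ has any prescribed number of members with equal pairwise intersections. Thus, for every $k\ge2$, some member of $\FF$ has $k$ such pieces whose vertex sets meet pairwise in the same set $Z$, and none of which has an edge inside $Z$.

Suppose $|Z|\ge2$ for arbitrarily large $k$. Each piece is connected, so it contains a path of length at least $2$ with both endpoints in $Z$ and no internal vertex in $Z$. At least $k/r^2$ of these paths have the same endpoints. Hence $K_{2,m}\in\FF$ for all $m$, and $d(\FF)\ge2$, a contradiction.

So $|Z|\le1$ for all large $k$. Take a subdivision of $H$ in each piece, and suppress all subdividing vertices outside $Z$. The result is a member of $\FF$ with at least $k\,e(H)$ edges and at most $k\,v(H)+1$ vertices. Letting $k\to\infty$, we get $d(H)\le d(\FF)$.
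\end{proof}

We can now prove the results stated in \S\,\ref{sec:intro}.

\begin{proof}[Proof of Theorems \textup{\ref{th:main}} and \textup{\ref{th:order}}]
A connected graph of density less than $1$ is a tree, and all paths, $K_3$, and $K_4$ are balanced. So Propositions \ref{prop:suff} and \ref{prop:nec} give
$$
\mathcal B\cap[0,3/2]=\{1-1/k:k\in\mathbf N^+\}\cup\{1,3/2\}\cup\Bigl\{\frac{3+y}{2+y}:y\in\YY\Bigr\}.
$$
The map $y\mapsto(3+y)/(2+y)$ is a decreasing homeomorphism from $(0,\infty)$ onto $(1,3/2)$. By Proposition \ref{prop:closed}, the displayed set is therefore closed and well-ordered. Since $\mathcal B\subseteq\DT$, Proposition \ref{prop:approx} now yields
$$
\DT\cap[0,3/2]=\mathcal B\cap[0,3/2].
$$
All elements of $\mathcal B$ are rational, so Theorem \ref{th:main} follows from Example \ref{exa:rational}. The same example and Proposition \ref{prop:closed} give the description of the accumulation points.

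By Theorem \ref{th:ranks}, every point of $\DT\cap[0,3/2)$ has rank at most $\omega^\omega$, with equality exactly at the numbers $(3k+1)/(2k+1)$ with $k\in\mathbf N^+$. The least of these is $4/3$, and they converge to $3/2$. Thus, in the compact well-ordered set $\DT\cap[0,3/2]$, the first point of rank $\omega^\omega$ is $4/3$, and the first point of rank $\omega^\omega+1$ is $3/2$. The initial segments below them have order types $\omega^{\omega^\omega}$ and $\omega^{\omega^\omega+1}$, respectively.
\end{proof}

We close with a few instances of the criterion.

\begin{examples}
(1) We have $S(7,6)=\langle4,3\rangle$, which contains $7$. So $7/6\in\DT$, and by Lemma \ref{lem:basic} this is the least element of $\DT$ above $1$. It is the density of two triangles joined by an edge, and it does not lie in $\mathcal D$.

(2) We have $S(13,11)=\langle7,5\rangle$, which does not contain $13$. So $13/11\notin\DT$.

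(3) We have $S(5,4)=\mathbf N$, so $5/4$ is an accumulation point of $\DT$, although it is isolated in $\mathcal D$.

(4) The list for $39/31$ begins with $15,7,13$, so $39=3\cdot13\in S(39,31)$ and $39/31\in\DT$. On the other hand, $S(44,35)=\langle17,8,15\rangle$ does not contain $44$, so $44/35\notin\DT$.
\end{examples}

\end{document}
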